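# Radiative Instability of Kink-Antikink Bound States in a Nonlinear Schrödinger Model with Quadratic and Quartic Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bound states of kinks in the cubic nonlinear Schrödinger equation with quadratic and quartic dispersion. Earlier computations and an effective particle theory divided these states into unstable saddles and stable centers. We prove that, on the whole line, widely separated centers are unstable too. More precisely, for all but finitely many values of the quadratic dispersion in the range where the background is stable and the tails oscillate, every sufficiently separated $N$-kink state is spectrally unstable. Near the upper end of this range, no separation assumption is needed. We also justify the particle theory, identify its exact inertial mass, and find the growth rate that it misses. For a pair of size $\ell$ and internal frequency $\omega$, this rate is asymptotic to a constant times $\ell^2\omega^4$. No existence, nondegeneracy or Fermi golden rule hypothesis is made.

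## I. Introduction

The nonlinear Schrödinger (NLS) equation is the basic envelope model of nonlinear optics. Waveguides can now be designed so that quartic dispersion competes with the usual quadratic term, or replaces it [1]. Dark solitons, or kinks, then acquire oscillating tails and can lock into bound states [2].

Tsolias, Decker, Demirkaya, Alexander, Parker and Kevrekidis [3] computed six families of such states and described them by a formal particle model. They found that the two-kink states alternate between unstable saddles and stable centers as the separation grows. They assumed the existence of the single kink, and they left open both a rigorous treatment and the justification of their inertial mass. Later simulations also reported stable bound states [4]. The rigorous multi-pulse stability results for this model that we know of concern bright solitons [5].

The stationary problem is the extended Fisher–Kolmogorov equation, for which kinks and multi-kinks have long been known to exist [6–8]. The difficulty lies in stability, because the internal modes are embedded in the continuous spectrum. An embedded mode of negative energy becomes unstable if it couples to radiation [9,10]. The result closest to ours is due to Pelinovsky and Kevrekidis [11], who established such an instability for one dark soliton in a weak external potential. In a bound state, conservation of momentum cancels the leading radiation responsible for their effect.

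Here we determine the coupling that survives this cancellation. We show that it vanishes for at most finitely many parameter values, and that it destabilizes the slowest internal mode, however unequal the gaps between the kinks are.

Section II introduces the model and states the results. Section III contains the proofs and a comparison with [3]. Section IV summarizes and lists what remains open.

## II. Model Setup and Main Results

### A. Stationary states and spectral stability

The model of [3] is
$$iu_t+\tfrac{\beta_4}{24}u_{xxxx}-\tfrac{\beta_2}{2}u_{xx}+\gamma|u|^2u=0,\qquad \beta_4,\gamma>0 .$$
After removing a factor $e^{i\mu t}$, conjugating and rescaling, it becomes
$$iu_t=u_{xxxx}-\beta u_{xx}+(|u|^2-1)u,\qquad \beta=\beta_2\sqrt{6/(\mu\beta_4)} .$$
The range $0<\beta_2<\beta_2^*$ of [3] becomes $0<\beta<\sqrt8$. Real stationary states solve
$$\Phi''''-\beta\Phi''+\Phi^3-\mu\Phi=0. \tag{1}$$
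From now on $\mu=1$, except when we differentiate in $\mu$. Equation (1) has the first integral
$$H=-\Phi'\Phi'''+\tfrac12\Phi''^2+\tfrac\beta2\Phi'^2-\tfrac14(\Phi^2-\mu)^2 .$$
The spatial eigenvalues of the background are $\pm r\pm ik$, where
$$4r^2=\sqrt{8\mu}+\beta,\qquad 4k^2=\sqrt{8\mu}-\beta,\qquad \alpha:=\partial_\mu\ln k\big|_{\mu=1}=\frac1{4-\sqrt2\,\beta}.$$
We use the following theorem of van den Berg [12]: *for $\beta=\sqrt8$, the only bounded solutions of (1) with $H=0$ are $\pm1$ and, up to translation and sign, one monotone kink.*

Set
$$L_-=\partial_x^4-\beta\partial_x^2+\Phi^2-1,\qquad L_+=L_-+2\Phi^2 .$$
A number $\lambda=-i\omega\ne0$ is an eigenvalue of the linearization about $\Phi$ when
$$L_+v=w,\qquad L_-w=\omega^2v \tag{2}$$
has a nonzero solution in $L^2(\mathbb R)$. We call $\Phi$ *spectrally unstable* if some eigenvalue has $\operatorname{Re}\lambda=\operatorname{Im}\omega>0$. We write $\langle f,g\rangle=\int_{\mathbb R}fg\,dx$, without conjugation.

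**Proposition 1.** *For $0\le\beta\le\sqrt8$, the energy*
$$E(u)=\int_0^\infty\Big(\tfrac12u''^2+\tfrac\beta2u'^2+\tfrac14(1-u^2)^2\Big)dx,\qquad u(0)=0,\quad 1-u\in H^2,$$
*has a unique minimizer. Its odd extension $\phi$ solves (1). For $\Phi=\phi$, the form of $L_+$ is coercive on $\{h\in H^2(0,\infty):h(0)=0\}$. For $0<\beta\le\sqrt8$ the following also hold.*

1. *The bounded solutions of $L_-w=0$ are the multiples of $\phi$. The equation $L_-w_*=-\phi'$ has a unique bounded even solution.*
2. *The numbers $m=\langle\phi',w_*\rangle$ and $J=2w_*(\infty)$ are analytic in $\beta$, and $m>0$.*
3. *The zero set $\Sigma\subset(0,\sqrt8)$ of the following function is finite:*
$$\Gamma(\beta)=\frac1{4-\sqrt2\,\beta}-\frac{J}{2m}. \tag{3}$$

The number $m$ plays the role of the slope of the renormalized momentum in the stability criterion for dark solitons [13]. The number $J$ measures the extra phase jump across a slowly moving kink.

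### B. Effective particle model

As $x\to\infty$, we have $\phi=1+y_0+O(e^{-1.8rx})$, where $y_0\not\equiv0$ solves $y_0''+2ry_0'+\sqrt2\,y_0=0$. Up to sign and scaling, the force obtained in [3] by Manton's method [14] is
$$F(\ell)=2y_0''(\ell/2)^2-4y_0(\ell/2)^2 .$$
We shall see that $F$ is a nonzero damped sinusoid. For kinks at $x_1<\dots<x_N$, with gaps $\ell_j=x_{j+1}-x_j$, consider the model
$$m\ddot x_j=F(\ell_j)-F(\ell_{j-1}),$$
where terms with a nonexistent gap are omitted. At an equilibrium, each gap is a zero $\ell_j^0$ of $F$. With $s_j=F'(\ell_j^0)$ and $s_0=s_N=0$, the normal modes satisfy
$$m\lambda_0^2a_j=s_j(a_{j+1}-a_j)-s_{j-1}(a_j-a_{j-1}). \tag{4}$$
A gap is a *center* if $s_j>0$ and a *saddle* if $s_j<0$. Put $\delta=\min_{1\le j<N}|s_j|$.

**Theorem 2.** *Fix $N\ge2$, $C_0>0$ and a compact set $\mathcal B\subset(0,\sqrt8]$. Let $\beta\in\mathcal B$, $\beta<\sqrt8$, and let $\ell_1^0,\dots,\ell_{N-1}^0$ be any sufficiently large zeros of $F$. Then (1) has a solution $\Phi$ with $\Phi^2\to1$ at infinity and exactly $N$ zeros $x_j$, whose gaps are $\ell_j^0+o(1)$. It has the following properties.*

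*(a) For each eigenvalue $\lambda_0$ of (4) with $0<|\lambda_0|^2\le C_0\delta$, problem (2) has an eigenvalue $\lambda=\lambda_0(1+o(1))$. It is real if $\lambda_0$ is real.*

*(b) If $\mathcal B\cap\Sigma=\emptyset$, then $\Phi$ is spectrally unstable.*

*(c) Suppose that $\mathcal B\cap\Sigma=\emptyset$ and that all gaps are centers. Let $\omega_0$ be the smallest positive frequency of (4), and let $a$ be its real unit eigenvector. Then there is a quartet $\pm\lambda,\pm\bar\lambda$ with $\lambda=-i\omega_0(1+o(1))$ and*
$$\operatorname{Re}\lambda\ \ge\ (1+o(1))\,\frac{m\,\Gamma^2}{\sqrt{8\beta}}\;\omega_0^4\Big(\sum_ja_jx_j\Big)^2>0. \tag{5}$$
*The first inequality is an equality if $\ell_j^0=\ell_{N-j}^0$ for all $j$.*

*The lower bound required of the gaps depends only on $N$, $C_0$ and $\mathcal B$. The terms $o(1)$ tend to zero as $\min_j\ell_j^0\to\infty$, uniformly in $\beta$ and in the gaps.*

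If the gaps differ by bounded amounts, (a) covers all $N-1$ internal modes. For a kink-antikink pair of center type, (c) reads
$$\omega_0^2=\frac{2F'(\ell^0)}m,\qquad \operatorname{Re}\lambda=(1+o(1))\,\frac{m\Gamma^2}{\sqrt{32\beta}}\,\ell^2\omega_0^4 . \tag{6}$$

**Corollary 3.** *For each $N\ge2$ there is $\varepsilon_N>0$ such that, for $\sqrt8-\varepsilon_N<\beta<\sqrt8$, every real solution of (1) with exactly $N$ zeros and $\Phi^2\to1$ at infinity is spectrally unstable.*

## III. Analysis and Comparison

### A. The single kink

We prove Proposition 1 in six steps. The decimal constants are rounded bounds that can be checked by hand.

**Step 1: shape.** Discarding the part of $u$ before its last zero lowers $E$. For positive $u$ we have $(1-u^2)^2\ge(1-u)^2$, so the direct method gives a minimizer $\phi$, as in [6]. It is positive on $(0,\infty)$ and satisfies $\phi''(0)=0$ and $H=0$. Hence $\phi'(0)>0$, and
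$$|\phi''|=|1-\phi^2|/\sqrt2\quad\text{at critical points.} \tag{7}$$
For $\beta<\sqrt8$ the tail oscillates, so $\phi$ first reaches $1$ at a finite point $z_0$. For $\beta=\sqrt8$ the kink is monotone. In that case we set $z_0=\infty$ and omit all statements about $[z_0,\infty)$.

We claim that $\phi'>0$ on $[0,z_0)$, and use the clipping idea of [8]. Otherwise, by (7), the first critical point is a strict maximum at a height below $1$. Compare the first increasing arc with the later increasing arc on which $\phi$ first returns to that height. The later arc starts with zero slope, and the first ends with zero slope. At some common height, therefore, their slopes agree. Cutting out the interval between these two points lowers $E$, a contradiction.

Put $y=\phi-1$ and $V=y'^2-yy''+\frac\beta2y^2$. Then
$$V'=y'y''-yy'''+\beta yy',\qquad V''=y''^2+\beta y'^2+\phi(1+\phi)y^2 .$$
Thus $V>0>V'$ on $(0,\infty)$. With $b=\phi'(z_0)$, $p=-\phi''(z_0)$ and $\tau=x-z_0$, we get
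$$\int_{z_0}^\infty V''=bp,\qquad \int_{z_0}^\infty\tau V''=b^2. \tag{8}$$
In particular $b,p>0$. On $[0,z_0]$ we have $(\partial_x^2-\beta)\phi''=\phi-\phi^3\ge0$, so the maximum principle gives $\phi''\le0$ there.

**Step 2: the core.** Define $\kappa>0$ by $8\kappa^4+2\beta\kappa^2=1$. Then $\frac16\le8\kappa^4\le1$ and $\kappa>0.38$. We show that
$$\phi'\ge\kappa(1-\phi^2)\quad\text{on }[0,z_0). \tag{9}$$
The ratio $h=\phi'/(1-\phi^2)$ tends to $+\infty$ at $\pm z_0$, or to $r/2>\kappa$ when $z_0=\infty$. At an interior minimum of $h$,
$$\phi''=-2h^2\phi(1-\phi^2),\qquad \phi'''\ge h^3(1-\phi^2)(6\phi^2-2).$$
Then $H=0$ gives $\frac14\le h^4(2-4\phi^2)+\frac\beta2h^2$. Hence $h\ge\kappa$, which proves (9).

Let $z_1$ be the first critical point after $z_0$. Since $V'(z_1)<0$, we have $\phi'''(z_1)>0$. The function $\phi'''-\beta\phi'$ decreases on $[z_0,z_1]$, so $\phi'''>0$ on that interval.

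From $H=0$ and (9) we get $\phi'''\ge-2\kappa^2\phi'$ on $[0,z_0]$, and hence $|\phi''|\le2\kappa^2\phi$. The maximum of $|\phi''|$ on $[0,z_0]$ is interior. At that point $\phi'''=0$, so $H=0$ and (9) also give $|\phi''|\le2\kappa^2(1-\phi^2)$. Therefore
$$|\phi''(z_1)|\le p\le2\kappa^2\max_{0\le t\le1}\min(t,1-t^2)\le0.438 .$$

**Step 3: the tail.** All statements in this step refer to $[z_0,\infty)$. By (7), $y(z_1)\le0.273$. At positive maxima and negative minima of $y$,
$$V=y^2\big(\beta/2+(2+y)/\sqrt2\big).$$
Since $V$ decreases, it follows that $-\frac13\le y\le0.273$.

Suppose that $\phi(1+\phi)\ge c_0$. Expanding $\int(y''+\sqrt2c_0^{1/4}y'+c_0^{1/2}y)^2\ge0$ and using (8) gives $bp\ge\sqrt2c_0^{1/4}b^2$. Thus
$$b\le0.31\,c_0^{-1/4}. \tag{10}$$

Let $f=y^2(3+y)\ge0$ and $K(\tau)=e^{-r\tau}\sin(k\tau)/k$. Equation (1) factors as
$$(\partial^2-2r\partial+\sqrt2)(\partial^2+2r\partial+\sqrt2)y=-f .$$
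If $\mathcal K$ denotes convolution with $K$ on the half-line, then
$$y=bK-\mathcal K\mathcal K^*f. \tag{11}$$
Successive lobes of $K$ shrink by the factor $e^{-\pi r/k}\le e^{-\pi}$. Also $\max K\le2^{-1/4}e^{-\pi/4}$ and $\int K=2^{-1/2}$. Hence $-0.017\le K\le0.384$, and the positive and negative parts of $K$ have integrals at most $0.74$ and $0.032$. If $f\le f_0$, then (11) gives
$$-0.017\,b-0.55f_0\le y\le0.384\,b+0.048f_0 .$$
We apply this bound and (10) three times.

| Known range of $y$ | $c_0$ | Bound on $b$ | $f_0$ | New range of $y$ |
|---|---|---|---|---|
| $[-1/3,\ 0.273]$ | $1$ | $0.31$ | $0.297$ | $[-0.169,\ 0.134]$ |
| $[-0.169,\ 0.134]$ | $1.52$ | $0.28$ | $0.081$ | $[-0.05,\ 0.112]$ |
| $[-0.05,\ 0.112]$ | $1.85$ | $0.266$ | $0.04$ | $[-0.027,\ 0.105]$ |

We may now take $c_0=1.91$, and we have
$$b\le0.264,\qquad \phi^6\le1.83,\qquad \phi^{-8}\le1.25,\qquad f\le0.33|y| .$$
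In $L^2$, we have $\|K'\|^2=\sqrt2\|K\|^2=1/(4r)$, $\|\mathcal K\|\le2^{-1/2}$ and $\|\partial\mathcal K\|\le1/(2r)$, with $r\ge2^{-1/4}$. Also $\int\tau y'^2=-\int\tau yy''$. So (11) and (8) give
$$\|y\|\le0.55\,b,\qquad\|y'\|\le0.625\,b,\qquad\int\tau y'^2\le\frac{b^2}{2\sqrt{c_0}},\qquad\int\tau y^2\le\frac{b^2}{c_0}. \tag{12}$$

**Step 4: positivity.** For smooth real $h$ with exponentially decaying derivatives, put
$$Q(h)=\int_0^\infty\big(h''^2+\beta h'^2+(\phi^2-1)h^2\big)dx .$$
Suppose that $h(0)=0$, and make the ground-state substitution $g=(h/\phi)'$. Testing (1) with $h^2/\phi$ and integrating by parts gives
$$Q(h)=\int_0^\infty(\phi^2g'^2+qg^2)\,dx,\qquad q=\beta\phi^2+2\phi'^2-4\phi\phi''. \tag{13}$$
On $[0,z_0]$, concavity gives $q\ge\beta\phi^2+2\phi'^2>0$. With $G=\phi^4g$, the integral over $[z_0,\infty)$ in (13) equals
$$\mathcal A+\int_{z_0}^\infty(\beta\phi^2-10\phi'^2)\phi^{-8}G^2,\qquad \mathcal A=4bG(z_0)^2+\int_{z_0}^\infty\phi^{-6}G'^2 .$$
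By Cauchy–Schwarz, $G^2\le(\frac1{4b}+1.83\tau)\mathcal A$. Then (12) yields
$$\int_{z_0}^\infty y'^2G^2\le(0.0258+0.0462)\mathcal A=0.072\,\mathcal A,\qquad\int_{z_0}^\infty y^2G^2\le0.087\,\mathcal A. \tag{14}$$
Since $10\cdot1.25\cdot0.072=0.9$, we obtain
$$Q(h)\ge\int_0^{z_0}(\beta\phi^2+2\phi'^2)g^2\,dx+0.1\,\mathcal A. \tag{15}$$
So $Q(h)\ge0$ whenever $h(0)=0$, with equality only for multiples of $\phi$.

Uniqueness of the minimizer now follows from
$$E(u)-E(\phi)=\tfrac12Q(u)+\tfrac14\int_0^\infty(u^2-\phi^2)^2 .$$
The form of $L_+$ is $Q(h)+2\int\phi^2h^2$. It is strictly positive and its essential spectrum starts at $2$, so it is coercive.

Let $\beta>0$. Bounded solutions of $L_-w=0$ have exponentially decaying derivatives. An odd one has $Q(w)=0$, so it is a multiple of $\phi$. For an even one, choose $c$ so that $h=w-c\phi'$ vanishes at $0$. Since $L_-\phi'=-2\phi^2\phi'$, we have $Q(\phi')<0$. But $0\le Q(h)=c^2Q(\phi')$. So $c=0$ and $w$ is a multiple of $\phi$ on $(0,\infty)$. Then $w'(0)=0$ forces $w=0$.

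The solutions of $L_-w=-\phi'$ that are bounded on $(0,\infty)$ form an affine plane. We have just shown that $w\mapsto(w'(0),w'''(0))$ is injective on it. This map is therefore onto $\mathbb R^2$, which gives $w_*$.

**Step 5: the mass.** Put $u=w_*-\frac12\phi'$. Then $L_-u=-(1-\phi^2)\phi'$ and
$$\frac m2=\int_0^\infty\phi'^2\big(1-\tfrac12\phi^2\big)dx-Q(u).$$
By (9), the integral is at least $\kappa\int_0^1(1-t^2)(1-t^2/2)\,dt=0.6\kappa$.

Choose $h=u-c\phi'$ with $h(0)=0$. Evenness gives $h'(0)=0$. Since $Q(u-h)\le0$, integration by parts gives
$$Q(u)\le2\int_0^\infty hL_-u-Q(h)=-\frac12\int_0^\infty(1-\phi^2)^2g-Q(h).$$
We insert (15) and treat the tail and the core separately. On the tail, $\frac12(1-\phi^2)^2|g|\le2.2y^2|G|$. By (12) and (14), its integral is at most $0.1\sqrt{\mathcal A}$. The tail therefore contributes at most $0.1(\sqrt{\mathcal A}-\mathcal A)\le0.025$.

On the core we maximize pointwise in $g$ and use (9). With $\vartheta=8\kappa^4$, the contribution is at most
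$$\int_0^{z_0}\frac{(1-\phi^2)^4\,dx}{16(\beta\phi^2+2\phi'^2)}\le\frac\kappa4\int_0^1\frac{(1-t^2)\,dt}{\vartheta+2(1-\vartheta)t^2}.$$
The right side, divided by $\kappa$, is convex in $\vartheta$. It equals $\frac16$ at $\vartheta=1$. At $\vartheta=\frac16$ it equals $\frac32\big(1.1\arctan(\sqrt{10})/\sqrt{10}-0.1\big)<0.51$. Hence
$$m/2\ge0.09\kappa-0.025>0 .$$

**Step 6: dependence on $\beta$.** Uniqueness, coercivity and the implicit function theorem make $\phi$ analytic in $\beta\in[0,\sqrt8]$. For $\beta>0$, the function $w_*$ solves a uniquely solvable linear problem with analytic coefficients. So $m$ and $J$ are analytic on $(0,\sqrt8]$. Since $\Gamma/\alpha=1$ at $\sqrt8$, the set $\Sigma$ can accumulate only at $0$.

On $x\ge1$, the function $g=(w_*/\phi)'$ solves
$$qg-(\phi^2g')'=\tfrac12(\phi^2-1).$$
For small $\beta$, Volterra iteration from infinity gives a particular solution of size $O(e^{-x/2})$ and a homogeneous solution $e^{-\sqrt\beta x}+O(e^{-x/2})$. Both are analytic in $\sqrt\beta$ near $0$. We integrate to recover $w_*$ up to two constants, and continue it to $x=0$ by its fourth-order equation. The conditions $w_*'(0)=w_*'''(0)=0$ form an analytic linear system for these constants, invertible for $\beta>0$. So $m$, $J$ and $\Gamma$ are meromorphic in $\sqrt\beta$ at $0$. Since $\Gamma\not\equiv0$, the set $\Sigma$ is finite. ∎

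### B. Multi-kink families

We glue kinks in the spirit of Lin's method [15], keeping the estimates uniform as $k\to0$. Write
$$L=x_N-x_1,\qquad d(x)=\min_j|x-x_j|,\qquad \phi_j=(-1)^{j-1}\phi(\cdot-x_j),\qquad r'=0.9r .$$
The positive constants $c$ and $C$, and a small fixed $\eta>0$, depend only on $N$ and $\mathcal B$.

Consider any profile whose modulus is uniformly close to $\phi(d(x))$. For large gaps, the form of $L_+$ is uniformly coercive on $H^2$ functions that vanish at all $x_j$. This follows from Proposition 1, after cutting at the $x_j$ and using a slowly varying partition of unity in each gap.

Coercivity persists under conjugation by weak exponential weights. The inverse $R$ of this pinned problem therefore has a kernel bounded by $Ce^{-4\eta|x-x'|}$. The same bound holds on one gap, or on a half-line, with clamped boundary conditions.

**One gap.** For $(p,\mu)$ near $(\phi'(0),1)$, the implicit function theorem gives a half-line solution $u_p$ of (1) with $u_p(0)=0$, $u_p'(0)=p$ and $u_p(\infty)=\sqrt\mu$. Let $y_p$ be its linear tail. At the base point, $h=\partial_pu_p$ satisfies $L_+h=0$, and the form of $L_+$ at $h$ equals $-h''(0)$. Hence
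$$\partial_pu_p''(0)<0. \tag{16}$$

On $[0,\ell]$ we prescribe zero boundary values, and slopes $p$ and $-\tilde p$. The function $u_p(x)+u_{\tilde p}(\ell-x)-\sqrt\mu$ satisfies the equation and the boundary conditions up to $O(e^{-r'\ell})$. By contraction there is an exact solution
$$u=u_p(x)+u_{\tilde p}(\ell-x)-\sqrt\mu+O_{C^4}(e^{-r'\ell}), \tag{17}$$
unique in a uniform neighborhood of fixed size. Differentiating the boundary value problem gives the same remainder bound for first derivatives in $p,\tilde p,\mu,\ell$.

Evaluate $H$ at the midpoint. Up to $O(e^{-3r'\ell/2})$, it equals the quadratic part of $H$ on $y_p(x)+y_{\tilde p}(\ell-x)$. Only the cross term survives. As a function of $\ell$, that term solves the second-order tail equation. Thus
$$H=e^{-r\ell}\Big[B_1\cos k\ell+B_2\frac{\sin k\ell}{k}+O(e^{-c\ell})\Big].$$
Here $B_1$ and $B_2$ are analytic in $(p,\tilde p,\mu,\beta)$, and the remainder bound includes first derivatives. At the base point, the leading term is $F(\ell)$.

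This term does not degenerate. If $k>0$, write $y_0=\operatorname{Re}(Ae^{-(r+ik)x})$ with $A\neq0$. Then
$$F(\ell)=\operatorname{Re}\big[A^2\big((r+ik)^4-2\big)e^{-(r+ik)\ell}\big]\not\equiv0 .$$
If $k=0$, then $y_0=(A_0+A_1x)e^{-rx}$ and $B_2=-4\sqrt2\,rA_1^2$. Inverting $(\partial^2-r^2)^2y=-y^2(3+y)$ on $\mathbb R$ gives
$$A_1=-\frac1{4r^2}\int_{\mathbb R}e^{rx}y^2(3+y)\,dx<0 .$$
Near $k=0$, therefore, $\arctan(kB_1/B_2)/k$ is smooth. Consequently, locally in $\beta\in\mathcal B$, there are smooth functions $B\ne0$ and $\ell_*$ of $(p,\tilde p,\mu,\beta)$ such that
$$H=e^{-r\ell}\Big[B\,\frac{\sin k(\ell+\ell_*)}{k}+O(e^{-c\ell})\Big]. \tag{18}$$

**The chain.** Fix $x_1$. Join $N-1$ gap solutions and two half-line solutions with alternating signs, and with slope of modulus $p_j$ at $x_j$. Continuity of the second derivatives requires
$$2u_{p_j}''(0)=O(e^{-r'\ell_{j-1}}+e^{-r'\ell_j}),\qquad \ell_0=\ell_N=\infty .$$
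By (16), these conditions determine the $p_j$, with $\partial_{\ell_i}p_j=O(e^{-r'\ell_i})$ and $\partial_\mu p_j=O(1)$.

Call the resulting $C^2$ function $U$. Let $H_j$ be its first integral on gap $j$, with $H_0=H_N=0$. The jumps of $U'''$ satisfy
$$H_j-H_{j-1}=-U'(x_j)\,[U''']_{x_j}. \tag{19}$$
So $U$ solves (1) exactly when all $H_j$ vanish. By (18), this means
$$\ell_j=n_j\pi/k-\ell_*(p_j,p_{j+1})+O(e^{-c\ell_j})$$
for positive integers $n_j$. The right side is a contraction near each choice of large zeros of $F$. Its fixed point gives the solution $\Phi$ of Theorem 2.

Since $n_j\ge1$, we have $1/k\le CL$, and so $\frac14\le\alpha\le CL^2$. Also $|s_j|\asymp e^{-r\ell_j}$, so $\delta$ is exponentially small in $L$. Differentiating (18) at the fixed point gives
$$\mathcal H:=(\partial_{\ell_i}H_j)_{ji}=\operatorname{diag}(s)\,(I+o(1)),\qquad \partial_\mu H_j=s_j\alpha\ell_j(1+o(1)).$$
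Hence
$$t_j:=(\mathcal H^{-1}\partial_\mu H)_j=\alpha\,(\ell_j+o(L)). \tag{20}$$

**Inverting $L_+$.** Let $\Psi_j=\partial_{\ell_j}U$, evaluated at $\Phi$. By (17), $|\Psi_j|+|\Phi'|\le Ce^{-r'd}$, and in $L^1$,
$$\Phi'=\sum_l\phi_l'+o(1),\qquad\Psi_j=-\sum_{l>j}\phi_l'+o(1). \tag{21}$$
Moreover, $\Psi_j(x_l)$ equals $-\Phi'(x_l)$ for $l>j$ and vanishes for $l\le j$.

Now differentiate the distributional identity
$$U''''-\beta U''+U^3-\mu U=\sum_l[U''']_{x_l}\,\delta_{x_l}$$
in $\ell_i$ and in $\mu$, and pair with $\Psi_j$. By (19), the sums telescope. Since $\partial_\mu U$ vanishes at each $x_l$, we find
$$\langle L_+\Psi_i,\Psi_j\rangle=-\mathcal H_{ji},\qquad\langle\Phi,\Psi_j\rangle=\partial_\mu H_j. \tag{22}$$
In particular, $\mathcal H$ is symmetric.

Every function is the sum of a pinned function, a multiple of $\Phi'$ and a combination of the $\Psi_j$. These three parts are orthogonal for the form of $L_+$. So, among functions of growth $O(e^{\eta|x|})$, the equation $L_+v=w$ is equivalent to
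$$\langle\Phi',w\rangle=0,\qquad \sigma_j=\langle\Psi_j,w\rangle,\qquad v=Rw-\sum_i(\mathcal H^{-1}\sigma)_i\Psi_i+\text{const}\cdot\Phi'. \tag{23}$$

### C. Internal modes

We now reduce (2) to a finite system, allowing for outgoing radiation.

**Function spaces.** Let $\rho(x)=e^{-\eta\operatorname{dist}(x,[x_1,x_N])}$, and let $Y$ be the space of continuous functions with norm $\sup|f|/\rho$. Put $d_+=x-x_N$ and $d_-=x_1-x$. Let $\chi_\pm=\chi(d_\pm)$, where $\chi$ is smooth, vanishes below $1$ and equals $1$ above $2$.

Let $X$ consist of the functions
$$w=\tilde w+c_+\chi_+\Phi+c_-\chi_-\Phi,\qquad\|w\|_X=|c_+|+|c_-|+\sum_{i\le4}\|\tilde w^{(i)}\|_Y<\infty .$$

Let $\zeta_i$ be a smooth unit step of fixed width at the midpoint of gap $i$, and let $\zeta_0=1$. Define
$$f_i=\frac{(\zeta_i(\Phi^2-1))'}{2\Phi}.$$
Then $f_0=\Phi'$ and $\langle\Phi,f_i\rangle=0$. For $i\ge1$, (17) and the bound on $\partial_{\ell_i}p_j$ give
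$$\|\Psi_i+f_i\|_Y\le Ce^{-c\ell_i}. \tag{24}$$

**Lemma 4.** *For $f\in Y$ with $\langle\Phi,f\rangle=0$, there is a unique $w=Sf\in X$ with $L_-w=f$ and $c_++c_-=0$. It satisfies $\|S\|\le CL^2$ and $\|Sf_i\|_X\le C$.*

*Suppose that $w=\sum_{i=0}^{N-1}b_iSf_i+o(1)$ in $X$, with bounded $b_i$, and put $a_l=\sum_{i<l}b_i$. Then*
$$\langle\phi_l',w\rangle=-ma_l+o(1). \tag{25}$$
*If also $\sum_la_l=o(1)$, then*
$$\int_{x_1}^{x_N}\Phi w\,dx=J\sum_j\ell_j\sum_{l>j}a_l+o(L). \tag{26}$$

*Proof.* Define the current
$$I[w]=\beta(\Phi w'-\Phi'w)-(\Phi w'''-\Phi'w''+\Phi''w'-\Phi'''w).$$
It satisfies $I'=-\Phi L_-w$. Where $\Phi\ne0$, it equals $qg-(\Phi^2g')'$, with $g=(w/\Phi)'$ and $q$ defined from $\Phi$ as in (13).

Decompose the vector $(w,w',w'',w''')$ as $\theta(x)(\Phi,\Phi',\Phi'',\Phi''')+n(x)$, with $n$ orthogonal to the first term. For either weight $\varpi=\rho$ or $\varpi=e^{-\eta d}$, we claim that
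$$\sup\frac{|n|}{\varpi}\le C\sup\frac{|L_-w|+|I[w]|}{\varpi},\qquad w\in X. \tag{27}$$

Suppose that this fails along a sequence with diverging gaps. Translate to points where the left side is nearly attained, normalize, and subtract a multiple of $\Phi$ so that $\theta=0$ there. A subsequence converges locally to a solution of $L_-w=0$ and $I[w]=0$, with $n\not\equiv0$ and $|n|\le Ce^{\eta|x|}$. The limiting background is $\pm1$ or a translate of $\pm\phi$.

The equation for $g$ is asymptotic to $g''=\beta g$, and $\eta<\sqrt\beta$. So $g$ decays exponentially at both ends. On a constant background this forces $g=0$. On a kink it makes $w$ bounded, and hence a multiple of the kink by Proposition 1. In both cases $n\equiv0$. This contradiction proves (27).

The first-order form of the equation gives $|\theta'|\le C(|n|+|L_-w|)$, and $\theta(\pm\infty)=c_\pm$. In particular, the kernel of $L_-:X\to Y$ is spanned by $\Phi$. The limiting spatial eigenvalues are $0,0,\pm\sqrt\beta$. So $L_-$ has index $-2$ on the decaying part of $X$, and index $0$ on $X$. Its range is therefore $\{f:\langle\Phi,f\rangle=0\}$.

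For general $f$ in this range, $|I|\le CL\rho\|f\|_Y$. Then (27) and integration of $\theta'$ give $\|S\|\le CL^2$. For $f=f_i$, the current is $\zeta_i(1-\Phi^2)/2$. Hence $|n|+|\theta'|\le Ce^{-\eta d}$ and $\|Sf_i\|_X\le C$.

By Proposition 1, any local limit of $(-1)^{l-1}w(x_l+\cdot)$ is $-a_lw_*$ plus a multiple of $\phi$. Dominated convergence gives (25). For $\sum b_iSf_i$, the function $\theta$ is constant on each gap up to $O(e^{-\eta d})$, and it changes by $-Ja_l+o(1)$ across $x_l$. If $\sum a_l=o(1)$, then $c_\pm=o(1)$. The value of $\theta$ on gap $j$ is then $J\sum_{l>j}a_l+o(1)$, which gives (26). ∎

**Outgoing solutions.** Put $P(\xi)=\xi^4+\beta\xi^2$. For small $\omega$, let $\xi=\omega/\sqrt{2\beta}+O(\omega^3)$ be the analytic root of $P(P+2)=\omega^2$. For $w\in X$, set
$$w^\omega=\tilde w+\sum_\pm c_\pm\chi_\pm\Phi e^{i\xi d_\pm}.$$
A solution $(v,w^\omega)$ of (2) is called *outgoing*. It decays if $\operatorname{Im}\omega>0$.

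On $\chi_\pm\Phi e^{i\xi d_\pm}$, the operators $L_-$ and $R$ act as multiplication by $P$ and $(P+2)^{-1}$, up to terms bounded in $Y$. Hence
$$T(\omega)w=(L_--\omega^2R)w^\omega-L_-w$$
defines a uniformly bounded analytic family from $X$ to $Y$. It vanishes at $\omega=0$, so $\|T\|\le C|\omega|$.

Since $L_+\Phi=2\Phi^3$, we have $R\Phi=\frac12\Phi+R(\Phi-\Phi^3)=\frac12\Phi+O(e^{-2\eta d})$. For $\operatorname{Im}\omega>0$, we have $\langle\Phi,Tw\rangle=-\omega^2\langle R\Phi,w^\omega\rangle$. By analytic continuation, for all small $\omega$,
$$\langle\Phi,Tw\rangle=-\omega^2\Big[\frac{i}{2\xi}(c_++c_-)+\Lambda w\Big],\qquad\Lambda w=\frac12\int_{x_1}^{x_N}\Phi w\,dx+O(\|w\|_X). \tag{28}$$
The functional $\Lambda$ is analytic in $\omega$.

**The finite system.** Take $(b_0,\sigma)\in\mathbb C^N$ as unknowns, and put $b_i=\omega^2(\mathcal H^{-1}\sigma)_i$ for $i\ge1$. By (23), for $\omega\neq0$ the outgoing solutions are exactly the solutions of
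$$L_-w=h:=b_0\Phi'-\sum_{i\ge1}b_i\Psi_i-Tw, \tag{29}$$
$$\langle\Phi',w^\omega\rangle=0,\qquad\sigma_j=\langle\Psi_j,w^\omega\rangle, \tag{30}$$
with
$$v=Rw^\omega+\omega^{-2}\Big(b_0\Phi'-\sum_{i\ge1}b_i\Psi_i\Big). \tag{31}$$
By (20), (22) and (28), the solvability condition $\langle\Phi,h\rangle=0$ is
$$\frac{i}{2\xi}(c_++c_-)=\sigma\cdot t-\Lambda w. \tag{32}$$

Let $\Pi f=f-\langle\Phi,f\rangle\psi$, where $\psi$ is a bump of fixed shape near $x_1$ with $\langle\Phi,\psi\rangle=1$. Then $\|\Pi\|\le CL$, and (29) is equivalent to
$$w=S\Pi h-i\xi\,(\sigma\cdot t-\Lambda w)\,\Phi. \tag{33}$$

Write $\omega=\sqrt\delta\,\nu$, with $\nu$ in a fixed disk. Then $|\omega|$ times any power of $L$ tends to zero. So a Neumann series solves (33), analytically in $\nu$ and linearly in $(b_0,\sigma)$.

By symmetry of $\mathcal H$, we have $|(\mathcal H^{-1})_{ij}|\le C/|s_i|$. Thus $|b_i|=O(e^{-r(\max_j\ell_j-\ell_i)}|\sigma|)$. By (24), each term $b_i(\Psi_i+f_i)$ is exponentially small in the *largest* gap. Consequently, for bounded $(b_0,\sigma)$,
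$$w=\sum_{i\ge0}b_iSf_i+o(1)\quad\text{in }X .$$

It suffices to prove Theorem 2 along a subsequence of any sequence with $\min\ell_j\to\infty$. We may therefore assume that $\beta$ converges and that $\delta/s_j\to e_j$, where $\max|e_j|=1$. By (21) and (25), the analytic $N\times N$ system (30) converges uniformly in $\nu$ to
$$\sum_la_l=0,\qquad\sigma_j=m\sum_{l>j}a_l,\qquad\text{where}\quad a_1=b_0,\quad a_{j+1}-a_j=\nu^2e_j\sigma_j .$$
Eliminating $a$, and setting $\sigma_0=\sigma_N=0$, gives
$$(\Delta\sigma)_j:=2\sigma_j-\sigma_{j-1}-\sigma_{j+1}=m\nu^2e_j\sigma_j. \tag{34}$$
The particle problem (4), with $\lambda_0^2=-\delta\nu^2\ne0$, reduces to the same equation with $\delta/s_j$ in place of $e_j$.

The matrix $\Delta$ is positive definite and tridiagonal, with nonzero off-diagonal entries. So the roots $\nu^2$ of (34) are real, nonzero and simple. By Hurwitz's theorem, each root $\nu$ gives exactly one nearby outgoing frequency, with a one-dimensional space of outgoing solutions.

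### D. Saddle and center families

**Negative roots.** If $\nu^2<0$, choose $\operatorname{Im}\nu>0$. The outgoing solution then decays and gives an unstable eigenvalue. Complex conjugation maps the outgoing frequency $\omega$ to $-\bar\omega$. By uniqueness, $\omega$ is imaginary and $\lambda$ is real.

**Positive roots.** If $\nu^2>0$, choose $\nu>0$ and normalize $|a|=1$. We must determine the sign of $\operatorname{Im}\omega$. Write $|c|^2=|c_+|^2+|c_-|^2$, and define the convergent integral
$$Z_0=\int_{\mathbb R}\Big(\overline{w^\omega}\,v-\sum_\pm\frac{|c_\pm|^2}{P+2}\,e^{-2d_\pm\operatorname{Im}\xi}\,\mathbf 1_{d_\pm>0}\Big)dx .$$
We claim the exact identity
$$2(P+2)\,Z_0\operatorname{Im}\xi=-|c|^2. \tag{35}$$

Let $Z(D)$ be the integral of $\overline{w^\omega}v$ over $[x_1-D,x_N+D]$. Green's identity for $L_-$ and $L_+$ expresses $\operatorname{Im}(\omega^2Z(D))$ and $\operatorname{Im}\overline{Z(D)}$ as boundary terms. As $D\to\infty$, each is a constant times $e^{-2D\operatorname{Im}\xi}$, plus a term tending to zero.

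Suppose that $\operatorname{Im}\xi\ne0$. The constant term of $Z(D)$ is
$$Z=Z_0+\frac{|c|^2}{2(P+2)\operatorname{Im}\xi}.$$
Comparing constant terms gives $\operatorname{Im}Z=\operatorname{Im}(\omega^2Z)=0$. Since $\omega^2$ is not real, $Z=0$, which is (35).

Suppose instead that $\xi$ is real. The two boundary terms then tend to $-(\beta\xi+2\xi^3)|c|^2$ and to this number divided by $(P+2)^2$. The first plus $\omega^2$ times the second must vanish. So $c_\pm=0$, and (35) holds again.

By (31), (21) and (25),
$$\omega^2Z_0=\sum_la_l\langle\phi_l',\bar w\rangle+o(1)=-m+o(1).$$
This is the negative energy of the mode. Since $\operatorname{Im}\omega=(1+o(1))\sqrt{2\beta}\operatorname{Im}\xi$, identity (35) becomes
$$\operatorname{Im}\omega=(1+o(1))\,\frac{\sqrt{2\beta}}{4m}\,|\omega|^2\,|c|^2. \tag{36}$$
Either $\operatorname{Im}\omega>0$, or $\omega$ is real and $c_\pm=0$. In both cases the outgoing solution lies in $L^2$. This proves Theorem 2(a).

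**The slowest mode radiates.** Assume that $\mathcal B\cap\Sigma=\emptyset$. If some $e_j<0$, then (34) has a negative root, and $\Phi$ is unstable.

Otherwise all $e_j\ge0$. The entries of $\Delta^{-1}$ are positive. Apply the Perron–Frobenius theorem to $\Delta^{-1}\operatorname{diag}(e)$, restricted to the support of $e$. It shows that the smallest root $\nu^2$ has an eigenvector that is positive on this support, and hence at every $j$. For this mode,
$$\sum_j\sigma_j\ell_j=m\sum_la_lx_l\asymp L .$$

Now insert (20), (26) and (28) into (32). This gives
$$\frac{i}{2\xi}(c_++c_-)=\Big(\alpha-\frac J{2m}\Big)\sum_j\sigma_j\ell_j+o(\alpha L).$$
The function $\Gamma/\alpha$ is continuous and nonzero on $\mathcal B$, including at $\sqrt8$. The error is therefore of lower order, and
$$|c|^2\ge\tfrac12|c_++c_-|^2=(1+o(1))\,\frac{|\omega|^2m^2\Gamma^2}{\beta}\Big(\sum_la_lx_l\Big)^2>0. \tag{37}$$
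Together with (36), this proves (b) and (5).

If the gaps are symmetric, uniqueness in Section III B makes $\Phi$ even or odd about its midpoint. Reflection then preserves the one-dimensional space of outgoing solutions, so $c_+=\pm c_-$. Since $c_++c_-\ne0$, we have $c_+=c_-$, and the first inequality in (37) is an equality. This completes the proof of Theorem 2. ∎

### E. Families near the threshold and comparison

*Proof of Corollary 3.* Let $\beta_n\uparrow\sqrt8$, and let $\Phi_n$ be solutions as in the corollary. They satisfy $H=0$.

Test (1) with $\Phi_n\operatorname{sech}(\epsilon(x-x'))$, for a small fixed $\epsilon$ and arbitrary $x'$. The term $\Phi_n^4$ absorbs the terms in $\Phi_n^2$, which gives a uniform local $H^2$ bound. So $\Phi_n$ and its derivatives are uniformly bounded.

By van den Berg's theorem, every local limit of translates of $\Phi_n$ is $\pm1$ or a translate of $\pm\phi$. It follows that the zeros are eventually simple, all gaps diverge, and $|\Phi_n|-\phi(d(x))\to0$ uniformly. The slopes at the zeros tend to $\pm\phi'(0)$.

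By the uniqueness statements of Section III B, for large $n$ the function $\Phi_n$ is, up to sign, one of the states of Theorem 2. Apply part (b) with $\mathcal B$ a short interval that ends at $\sqrt8$ and avoids $\Sigma$. ∎

The two terms of $\Gamma$ have a simple interpretation. A long sound wave changes the background density, which changes the wavelength of the tails and hence the equilibrium gap. This gives $\alpha$. The same wave also carries the kinks along, which gives $J/(2m)$. The leading coupling vanishes only when the two effects agree.

In Table II of [3], the ratio of the particle eigenvalue to the computed eigenvalue is about $1.03$ on each of the lower branches of families 2, 3 and 4. It does not approach $1$ as the gap grows. This is consistent with a fixed error in the mass used there. By Theorem 2(a), the ratio tends to $1$ when the mass $m$ is used.

Formula (6) also suggests why the instability is hard to observe. The frequency is of order $e^{-r\ell/2}$, while the growth rate is of order $\ell^2e^{-2r\ell}$. Moreover, the emitted wavelength is of order $e^{r\ell/2}$, which soon exceeds any fixed computational domain.

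## IV. Conclusions and Future Challenges

We have shown that the effective particle model, with the mass $m=\langle\phi',w_*\rangle$, gives the leading eigenvalues of widely separated kinks, but not their stability. Outside a finite set of dispersion values, every such bound state is spectrally unstable. Close to the threshold $\beta_2^*$, the same holds for all states with a given number $N\geq2$ of zeros, including the most tightly bound pair.

Several questions remain open. The required separation and the numbers $\varepsilon_N$ are not explicit. Our results therefore do not decide the particular states of families 0, 2 and 4 computed at $\beta_2=0.5$ in [3]. We do not know whether $\Sigma$ is empty. A zero of $\Gamma$ would be the natural place to look for a stable pair with an embedded internal mode. The pure quartic case $\beta=0$ needs a different low-frequency analysis, because the sound speed vanishes there. Finally, the nonlinear fate of the slowly growing oscillation remains to be determined.
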